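# A short proof of maximal double-exponential growth for the Euler equation on the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlatoš proved that the 2D Euler equation on the half-plane has a smooth solution with compactly supported vorticity, $\|\omega\|_\infty=1$, and $t^{-1}\ln\ln\|\nabla\omega(t)\|_\infty\to 2/\pi$. He also proved that this rate is maximal. We give a short proof of both statements, assuming only Yudovich's well-posedness theorem. We follow one boundary particle and measure distance from it in the coordinates $(\ln|x|,\,x_2/x_1)$. A single linear differential inequality shows that $\omega=1$ on a ball around this particle whose radius grows like $e^{2t/\pi}$.

## 1. Introduction

Let $H=\mathbb R\times[0,\infty)$ and $Q=[0,\infty)^2$. On $D=H$ or $D=\mathbb R^2$ we consider

$$
\omega_t+u\cdot\nabla\omega=0,\qquad
u(t,x)=\frac1{2\pi}\int_{\mathbb R^2}\frac{(x_2-y_2,\;y_1-x_1)}{|x-y|^2}\,\omega(t,y)\,dy. \tag{1}
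$$

When $D=H$, the vorticity is extended oddly in $x_2$. The norm $\|\nabla\omega\|_\infty$ is always the Lipschitz constant on $D$. As in [Z2], whose sign convention we use, the support of $\omega$ may touch the wall.

**Theorem.** *Let the initial vorticity $\omega_0$ be Lipschitz and integrable on $D$, with $|\omega_0|\le1$.*

**(a)** *There is an absolute constant $\varepsilon\in(0,1)$ with the following property. If $D=H$ and $\omega_0$ is odd in $x_1$, nonnegative on $Q$, and equal to $1$ on $R=(\varepsilon,1)\times[0,1)$, then*

$$\|\nabla\omega(t)\|_\infty\ge\exp\big(e^{2t/\pi}\big)\qquad\text{for all }t\ge0.$$

**(b)** *On either domain, with no symmetry or sign assumption, there is $B=B(\omega_0)$ such that*

$$\|\nabla\omega(t)\|_\infty\le\exp\big(Be^{2t/\pi}\big)\qquad\text{for all }t\ge0.$$

*In particular, there is $\omega_0\in C_c^\infty(H)$ with $\|\omega_0\|_\infty=1$ and*

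$$\lim_{t\to\infty}\frac{\ln\ln\|\nabla\omega(t)\|_\infty}{t}=\frac2\pi .$$

For the last assertion take $\omega_0=(f(x_1)-f(-x_1))\,g(x_2)$. Here $f\in C_c^\infty((0,\infty))$ and $g\in C_c^\infty(\mathbb R)$ take values in $[0,1]$, with $f=1$ on $[\varepsilon,1]$ and $g=1$ on $[0,1]$.

### Previous results

The double-exponential upper bound goes back to Wolibner [W] and Hölder [H]. Kiselev and Šverák [KS] showed that double-exponential growth occurs in a disc, and Xu [X] extended this to smooth bounded domains with a symmetry axis.

The half-plane result and the sharp constant $2/\pi$ are due to Zlatoš [Z2]. The theorem above contains his Theorem 1.1, the class of data in Remark 3 after it, and his Theorem 1.2. We do not treat the extension to curved domains, whose proof [Z2] leaves to the reader.

Since then, Cao, Fan and Qin [CFQ] have adapted Zlatoš's argument to the hemisphere. Chen and Zhang [CZ] have obtained double-exponential growth on $\mathbb R^2$ for a non-integrable vorticity, by a different mechanism. To my knowledge, the proof in [Z2] is the only earlier proof of the half-plane theorem.

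### What is new

The contribution of this paper is the proof.

The lower bound in [Z2] rests on the Kiselev–Šverák key lemma, a componentwise estimate of $u_j/x_j$ with logarithmic errors, for whose proof [Z2] refers to [Z1]. It uses a region under the graph of $se^{|\ln s|^{1/2}}$, truncated and dilated by two time-dependent parameters. One parameter solves an ODE involving an infimum of the velocity, and the other solves a nonlinear differential inequality. Normal velocities are then compared on four boundary pieces.

We replace this construction by the function

$$h(t,x)=\Big|\ln\frac{|x|}{P(t)}\Big|+A\,\frac{x_2}{x_1},$$

where $(P(t),0)$ is a fluid particle and $A$ is a constant. This simplifies the argument in three ways.

1. **There is no auxiliary ODE.** The particle $P(t)$ supplies the moving scale, and the radius of the region is an explicit function of time.
2. **There are no boundary cases.** One inequality, $\dot h\ge\frac2\pi h-\text{const}$, covers the whole boundary of the region and gives the sharp rate directly. It reduces to a lower bound for a quadratic polynomial.
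3. **The componentwise key lemma is not needed.** A velocity expansion with the cruder error $O(|x|)$ suffices. It follows from one change of variables, and it also gives the upper bound.

Several ideas are borrowed. The odd symmetry, the integral $\Omega$ below, and the tracking of a region where $\omega=1$ come from [KS]. The radial cutoff in $\Omega$, and the idea that the region should drive itself and asymptotically fill the quadrant, are taken from [Z2]. Lemma 1 is an expansion of Elgindi and Jeong [EJ, §5.1], which we prove by a scaling argument like that in [E]. Section 4 is the classical upper-bound argument with the constant tracked.

### Standard facts

We use Yudovich's theorem ([Y]; see [MB, Chapter 8]). For $\omega_0\in L^1\cap L^\infty(\mathbb R^2)$, equation (1) has a unique global solution in this class. The velocity is bounded, continuous, and log-Lipschitz in $x$ uniformly in $t$. Its trajectories, which we call *particles*, are $C^1$ in time and form a continuous flow of area-preserving homeomorphisms. The vorticity is constant along particles.

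By uniqueness, oddness of $\omega$ in $x_j$ is preserved. In that case $u_j=0$ on the line $\{x_j=0\}$, so the flow preserves this line and each side of it.

Throughout, $\lambda=2/\pi$.

## 2. The velocity

Identify $\mathbb R^2$ with $\mathbb C$, keeping $dy$ for area measure. The formula for $u$ in (1) becomes

$$\bar u(x)=\frac{i}{2\pi}\int\frac{\omega(y)}{x-y}\,dy .$$

**Lemma 1.** *There is an absolute constant $C\ge1$ such that, if $\omega\in L^1(\mathbb R^2)$ and $|\omega|\le1$, then for all $x$ and all $v\neq0$,*

$$\left|\,\bar u(x+v)-\bar u(x)+\frac{iv}{2\pi}\int_{|y|>|v|}\frac{\omega(x+y)}{y^2}\,dy\,\right|\le C|v| .$$

*Proof.* Translate so that $x=0$, and substitute $y=vw$ in all three integrals. The expression inside the modulus becomes $\frac{i\bar v}{2\pi}\int k(w)\,\omega(vw)\,dw$, where

$$k(w)=\frac1{1-w}+\frac1w+\frac{\mathbf 1_{|w|>1}}{w^2}.$$

The function $k$ is locally integrable and equals $\frac1{w^2(1-w)}$ for $|w|>1$. Hence $k\in L^1(\mathbb R^2)$. ∎

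## 3. The lower bound

Fix the constant and the radius

$$A=2C\ge 2,\qquad \ell(t)=40A^2+Ae^{\lambda t}.$$

Let $\omega_0$ be as in part (a), with $\varepsilon$ to be chosen below. At all times $\omega$ is odd in both variables, $0\le\omega\le1$ on $Q$, and $u(t,0)=0$. Suppressing $t$, put

$$\Omega(s)=\lambda\int_s^\infty\!\!\int_0^{\pi/2}\omega(e^{\sigma+i\theta})\sin2\theta\,d\theta\,d\sigma\ \ge0 .$$

By the symmetries, $\int_{|y|>e^s}\omega(y)\,y^{-2}\,dy=-2\pi i\,\Omega(s)$. So Lemma 1 at the origin gives

$$u(x)=\Omega(\ln|x|)\,(-x_1,x_2)+E(x),\qquad |E(x)|\le C|x| .$$

For a particle in $Q$ with $x_1>0$, write $s=\ln|x|$ and $m=x_2/x_1$. Then

$$\dot s=\frac{x\cdot u}{|x|^2}=\Big(\frac{2m^2}{1+m^2}-1\Big)\Omega(s)+\frac{x\cdot E}{|x|^2},
\qquad
\dot m=2m\,\Omega(s)+\frac{x_1E_2-x_2E_1}{x_1^2}.$$

Since $2m\le1+m^2$, it follows that

$$|\dot s+\Omega(s)|\le m\,\Omega(s)+C,\qquad \dot m\ge2m\,\Omega(s)-C(1+m^2). \tag{2}$$

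Let $(e^{\mu(t)},0)$ be the boundary particle with $\mu(0)=-\ell(0)-1$. It has $m=0$ at all times, so

$$|\dot\mu+\Omega(\mu)|\le C. \tag{3}$$

For $x\in Q$ define

$$h(t,x)=|s-\mu(t)|+Am,$$

with $h=\infty$ when $x_1=0$. This is a continuous function with values in $[0,\infty]$.

**Lemma 2.** *Suppose that at some time $T>0$ we have $\omega=1$ on $\{h<\ell\}$. Then along any particle with $h=\ell$ at time $T$, the left derivative of $h$ at $T$ satisfies*

$$\dot h\ge\lambda\ell-20A^2 .$$

*Proof.* All quantities are evaluated at time $T$. On the ray of angle $\theta$ we have $\omega(e^{\sigma+i\theta})=1$ whenever $|\sigma-\mu|<\ell-A\tan\theta$. This covers every $\sigma\in[\mu-\ell,\mu+\ell]$ outside a set of length at most $2A\tan\theta$. Also $\int_0^{\pi/2}\sin2\theta\,d\theta=1$. Hence, for $\mu-\ell\le a\le b\le\mu+\ell$,

$$
\begin{aligned}
\big|\Omega(a)-\Omega(b)-\lambda(b-a)\big|
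&=\lambda\int_0^{\pi/2}\!\!\int_a^b(1-\omega)\sin2\theta\,d\sigma\,d\theta\\
&\le\lambda\int_0^{\pi/2}2A\tan\theta\,\sin2\theta\,d\theta=2A .
\end{aligned}
\tag{4}
$$

For the given particle put $z=s-\mu$, so that $|z|+Am=\ell$. We apply (4) twice.

On the interval between $s$ and $\mu$, it gives $|\Omega(\mu)-\Omega(s)-\lambda z|\le2A$. Together with (2), (3) and $2C=A$, this yields

$$|\dot z-\lambda z|\le m\,\Omega(s)+3A. \tag{5}$$

The interval $[s,\mu+\ell]$ has length at least $Am$, and $\Omega(\mu+\ell)\ge0$. So on this interval (4) gives

$$\Omega(s)\ge A(\lambda m-2). \tag{6}$$

The left derivative of $|z|$ is at least $\lambda|z|-|\dot z-\lambda z|$. This also holds at $z=0$, where that derivative is $-|\dot z|$. By (5), (2) and $|z|=\ell-Am$,

$$\dot h-\lambda\ell\ \ge\ (2A-1)\,m\,\Omega(s)-\tfrac12A^2(1+m^2)-\lambda Am-3A .$$

Since $\Omega\ge0$, the first term on the right is at least $Am\,\Omega(s)$, which is at least $A^2(\lambda m^2-2m)$ by (6). Using $\lambda-\frac12>\frac18$ and $A\ge2$, we conclude that

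$$\dot h-\lambda\ell\ \ge\ A^2\Big(\frac{m^2}8-3m-2\Big)=A^2\Big(\frac{(m-12)^2}{8}-20\Big)\ \ge\ -20A^2 .\qquad∎$$

**Proof of part (a).** The set $\{h(0,\cdot)\le\ell(0)\}$ does not depend on $\omega_0$. It is a compact subset of $\{x\in Q: x_1>0,\ |x|<1\}$. Choose $\varepsilon$ so that it lies in $R$.

We claim that *every particle starting in $Q\setminus R$ satisfies $h>\ell$ at all times.*

This holds at $t=0$. If it ever fails, there is a first time $T>0$ at which it does. Indeed, $Q\setminus R$ is closed, and the particles that meet $\{h\le\ell\}$ during a bounded time interval start in a bounded set, so compactness applies.

By continuity, all particles from $Q\setminus R$ have $h\ge\ell$ at time $T$. Thus $\{h<\ell\}$ is then occupied by particles from $R$, and $\omega=1$ there. Along some particle, $h-\ell$ is positive before time $T$ and zero at time $T$, so its left derivative at $T$ is at most $0$. But Lemma 2 and $\lambda>\frac12$ give

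$$\dot h\ \ge\ \lambda\ell-20A^2\ >\ \lambda(\ell-40A^2)=\dot\ell .$$

This contradiction proves the claim.

Consequently $\omega=1$ on $\{h\le\ell\}$ at all times, and in particular at the point $(e^{\mu-\ell},0)$. At the origin $\omega=0$ by oddness. Finally, (3) and $\Omega\ge0$ give $\mu(t)\le Ct$. Therefore

$$\ln\|\nabla\omega(t)\|_\infty\ \ge\ \ell(t)-\mu(t)\ \ge\ 2Ce^{\lambda t}-Ct\ \ge\ e^{\lambda t},$$

where we used $t\le e^{\lambda t}$ and $C\ge1$. ∎

## 4. The upper bound

Let $G(t)=\max\{1,\|\nabla\omega(t)\|_\infty\}$, and let $N=\|\omega(t)\|_{L^1(\mathbb R^2)}$, which is constant in time. It is classical that $G$ is locally bounded; the remark below also proves this.

**Proof of part (b).** Fix $t$, a point $x\in D$, and $v=|v|e^{i\varphi}\ne0$. Multiply the expression in Lemma 1 by $v/|v|^2$ and take real parts. This gives

$$\frac{|(u(x+v)-u(x))\cdot v|}{|v|^2}\le C+\frac1{2\pi}\int_0^\infty|I(r)|\,\frac{dr}r, \tag{7}$$

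where

$$I(r)=\int_0^{2\pi}\omega(x+re^{i\theta})\sin2(\theta-\varphi)\,d\theta .$$

We split the integral in (7) into three ranges.

*The range $r\ge1$* contributes at most $N$.

*The range $1/G\le r\le1$* contributes at most $4\ln G$, because $|I|\le\int_0^{2\pi}|\sin2\theta|\,d\theta=4$.

*The range $r\le1/G$* contributes at most $4+2\pi$. On $\mathbb R^2$, subtracting the constant $\omega(x)$ gives $|I(r)|\le4Gr$, which suffices. On $H$ the odd extension may jump across the wall, so we use instead

$$\big|\omega(x+re^{i\theta})-\omega(x)\operatorname{sgn}(x_2+r\sin\theta)\big|\le Gr\qquad\text{for a.e. }\theta .$$

For $r\le x_2$ this sign equals $1$ almost everywhere. For $r>x_2$ it agrees with $\operatorname{sgn}\sin\theta$ outside a set of angles of measure $2\arcsin(x_2/r)\le\pi x_2/r$. Both $1$ and $\operatorname{sgn}\sin\theta$ are orthogonal to $\sin2(\theta-\varphi)$. Hence

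$$|I(r)|\le4Gr+\frac{2\pi x_2}{r}\,\mathbf 1_{r>x_2}, \tag{8}$$

and integrating against $dr/r$ gives the stated bound.

The right side of (7) is therefore at most $\lambda(\ln G+C_1)$, where $C_1>0$ depends only on $N$. So any two distinct particles $X,Y$ in $D$ satisfy

$$\frac d{dt}\ln|X-Y|\ge-\lambda(\ln G+C_1).$$

Since $\omega$ is constant along particles,

$$\ln G(t)\le\ln G(0)+\lambda\int_0^t\big(\ln G(\tau)+C_1\big)\,d\tau .$$

Gronwall's inequality gives $\ln G(t)\le(\ln G(0)+C_1)\,e^{\lambda t}$. ∎

**Remark (local boundedness of $G$).** On a bounded time interval the inverse flow of a bounded log-Lipschitz field is uniformly Hölder at distances up to $1$. Hence $|\omega(t,x)-\omega(t,y)|\le K|x-y|^\gamma$ on $D$ for some $K,\gamma>0$. Then (8) holds with $Kr^\gamma$ in place of $Gr$. Using it for all $r\le1$ bounds the right side of (7) uniformly on that time interval. So the inverse flow, and with it $\omega$, is uniformly Lipschitz on $D$ there.
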